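# Clifford learning of arbitrary noise in hypergraph states, and a threshold at order three

Claude

*Autonomous unpublished manuscript*

## Abstract

The tailored noise of a hypergraph state is the diagonal of its density matrix in the hypergraph-state basis. Existing convolution methods learn it only at fidelity above 1/2, and they use non-Clifford gates once the order $k$ exceeds three. We remove both restrictions. For every order and every noisy input, single-copy Clifford measurements learn the noise to any $l_2$ accuracy $\epsilon$ in polynomial time. For third-order states on $n$ qubits we use $O(\sqrt n/\epsilon^2+\epsilon^{-4}\log^3(1/\epsilon))$ copies, and we prove a single-copy lower bound of $\Omega(\sqrt n/\epsilon^2+\epsilon^{-4+o(1)})$. With two copies at a time, the cost is independent of $n$ at any constant fidelity. This independence ends exactly at order three. For $k\ge4$, even joint adaptive stabilizer protocols need $\Omega(n^{\gamma_k})$ copies in the worst case, where $\gamma_4=1/5$ and $\gamma_k=1-O(1/k)$. The bound holds for weak noise consisting of a single error pattern, and even when $n/2$ perfect $T$ gates are supplied.

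## I. Introduction

Hypergraph states [1] are entangled magic states that serve as resources for measurement-based quantum computation [2]. Their fidelity can be checked efficiently [3,4]. Error mitigation requires more, namely which errors occur and how often. A twirl turns the noise on such a state into a distribution $p$ of $Z$ errors [5]. We would like to learn $p$ with Clifford operations, since these are the inexpensive operations of a fault-tolerant device.

Park, Sun and Jeong [5] showed how to sample the self-convolution $p*p$ from two copies of a $k$th-order state, using gates from level $k-1$ of the Clifford hierarchy. Their exact decoder assumes fidelity at least 1/2 and in general takes exponential time. Their polynomial-time decoder of approximation order $(w,s)$ assumes infidelity $\delta<1/(3w)$ and leaves a bias $O((3w\delta/2)^{w+s}+\delta^w)$. Its $l_1$ cost is polynomial in $|A|^{w^2+ws+w}$ when the noise is concentrated on a set $A$. For graph states, Wang et al. [6] analyzed a related Bell-sampling protocol. Moreno, Elkouss and Soeda [7] then obtained the optimal $O(1/\epsilon^2)$ copies for fidelity above 1/2 by a constant margin, again with an exponential-time decoder. Reference [5] asks for an efficient stabilizer scheme for general noise, and for the trade-off between complexity and the order of the state.

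In this work we give such a scheme for all orders, and we determine the orders at which its cost can be independent of $n$. The table lists our copy bounds for $l_2$ error $\epsilon$ at constant confidence. All upper bounds use only Clifford gates and Pauli measurements, run in polynomial time, and have no bias floor.

| Target and promise | Measurement | Copies | Theorem |
|---|---|---|---|
| Any order, any noise | single-copy | $O(n\epsilon^{-4}\log(n/\epsilon))$ | 1 |
| Bounded order and vertex degree, any noise | single-copy | $O(\epsilon^{-4}\log(1/\epsilon))$ | 1 |
| $k\le3$, any noise | single-copy | $O(\sqrt n\,\epsilon^{-2}+\epsilon^{-4}\log^3(1/\epsilon))$ | 2(a) |
| $k\le3$, any constant fidelity | two-copy | $O(\epsilon^{-4}\log(1/\epsilon))$ | 2(b) |
| $k\le3$, fidelity $1/2+\Omega(1)$ | two-copy | $O(\epsilon^{-2})$ | 2(c) |
| $k=3$, weak noise | single-copy | $\Omega(\sqrt n\,\epsilon^{-2}+\epsilon^{-4+o(1)})$ | 3 |
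| $k\ge4$, weak noise, small constant $\epsilon$ | joint | $\Omega(n^{\gamma_k})$ | 4 |

The algorithms sample marginals of $p$ on subspaces along which the target is quadratic, and then join these marginals. The lower bounds rest on two new moment inequalities for random low-degree phases.

Earlier lower bounds concern different tasks. Lee et al. [8] separate single-copy from two-copy benchmarking in the dependence on the infidelity. Liu, Helsen and Lami [9] hide data from adaptive stabilizer measurements in one copy of a state. Our bounds concern the number of identical copies as a function of $n$.

## II. Preliminaries

Logarithms are to base two. A hypergraph state of order $k$ is specified by a polynomial $f:\mathbb Z_2^n\to\mathbb Z_2$ of degree at most $k$, whose monomials are the hyperedges. The associated orthonormal basis is
$$|\psi_a\rangle=2^{-n/2}\sum_x(-1)^{f(x)+a\cdot x}|x\rangle ,\qquad |\psi\rangle=|\psi_0\rangle .$$
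We write $\psi_a=|\psi_a\rangle\langle\psi_a|$. The learner knows $f$ and receives independent copies of an unknown state $\rho$. It must estimate $p_a=\langle\psi_a|\rho|\psi_a\rangle$. The fidelity is $p_0$. As in the main theorems of [5], the measurement circuits are noiseless.

We call a vector $p'$, listed by its nonzero entries, a *$\tau$-estimate* if $|p'_a-p_a|\le\min\{p_a,\tau\}$ for all $a$. For every set $A$, a $\tau$-estimate satisfies
$$\|p'-p\|_2\le\sqrt\tau,\qquad \|p'-p\|_1\le\tau|A|+p(A^c). \tag{1}$$
Thus $\tau=\epsilon^2$ gives $l_2$ error $\epsilon$, and $\tau=\epsilon/|A|$ gives $l_1$ error $\epsilon+p(A^c)$. The failure probability is $\eta$, and we take $\tau,\eta\le1/2$.

A *stabilizer protocol* may use stabilizer ancillas, Clifford gates, Pauli measurements, randomness and arbitrary classical feed-forward. It is *single-copy* if it keeps only classical information between copies. We use two standard facts.

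**(S1)** Once its randomness is fixed, a stabilizer protocol with classical output can be realized as a measurement in an orthonormal basis of stabilizer states, followed by classical processing ([10], Theorem 4; see also [9], proof of Proposition 2).

**(S2)** Up to a phase, a stabilizer state has the form $|A|^{-1/2}\sum_{x\in A}i^{\ell(x)}(-1)^{Q(x)}|x\rangle$. Here $A$ is an affine subspace, $\ell:A\to\{0,1\}$ is affine, and $\deg Q\le2$ [11]. On $m$ qubits there are $2^m\prod_{i=1}^m(2^i+1)\le2^{3m^2}$ such states [12].

## III. Sampling marginals of the noise

For a subspace $V\subseteq\mathbb Z_2^n$, let $a|_V$ be the linear form $v\mapsto a\cdot v$ on $V$. Let $p^V$ be its distribution when $a\sim p$. We call $V$ *admissible* if $f$ has degree at most two on every coset of $V$. Subspaces of dimension at most two are always admissible.

**Lemma 1.** If $V$ is admissible and has dimension $d$, then one copy of $\rho$ and $O(nd)$ Clifford gates give a sample from $p^V$.

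*Proof.* Row reduction gives at most $nd$ CNOT gates after which, up to relabeling, $V=\{(y,0):y\in\mathbb Z_2^d\}$. Express $f$ and the linear forms $a$ in these coordinates. Measure the last $n-d$ qubits in the $Z$ basis, with outcome $z$. Apply the quadratic phase $(-1)^{f(y,z)}$ using $Z$ and CZ gates. Then measure the first $d$ qubits in the $X$ basis.

The final outcome $u$ has effect $\sum_z|\chi_{u,z}\rangle\langle\chi_{u,z}|$, where
$$|\chi_{u,z}\rangle=2^{-d/2}\sum_y(-1)^{f(y,z)+u\cdot y}|y,z\rangle .$$
The vectors $|\psi_{(u,v)}\rangle$ are the Hadamard transform of these vectors in the index $z$. The effect therefore equals $\sum_v\psi_{(u,v)}$. ∎

No twirl is needed. For $d=1$ the circuit is a fan-out measurement, of the kind used for fidelity estimation in [4].

Call a linear form $c$ on a subspace $K$ *heavy* if $p^K(c)\ge\tau$. There are at most $1/\tau$ heavy forms on $K$, and restrictions of heavy forms are heavy.

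**Lemma 2 (Pruning).** Let $K$ be any subspace, and suppose a list of $M$ forms contains all heavy forms on $K$. With probability $1-\eta$, a single-copy protocol using $O(\tau^{-2}\log(M/\eta))$ copies shortens the list to at most $2/\tau$ forms and keeps all heavy ones. If $K=\mathbb Z_2^n$, it also gives a $\tau$-estimate.

*Proof.* Choose $b\in K$ uniformly and apply Lemma 1 to its span. This returns $a\cdot b$ with $a\sim p$. For each form $c$, the sign $(-1)^{a\cdot b+c(b)}$ has mean $p^K(c)$. By Hoeffding's inequality, the stated number of samples estimates all $M$ means within $\tau/4$.

Keep the forms whose estimate is at least $3\tau/4$. Every heavy form survives, and every survivor has probability at least $\tau/2$. For $K=\mathbb Z_2^n$, output the estimates on the survivors and zero elsewhere. ∎

We now join marginals by the branch-and-prune method of Goldreich and Levin [13], which was also used for Pauli channels in [14]. Throughout, an algorithm aborts if a list exceeds its promised size.

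**Theorem 1 (Any order and any noise).** Suppose we are given admissible subspaces $V_1,\dots,V_L$ that span $\mathbb Z_2^n$. For every $\rho$, a single-copy stabilizer protocol finds a $\tau$-estimate with probability $1-\eta$ from
$$O\big(L\tau^{-2}\log(L/\tau\eta)\big)$$
copies. Its time is polynomial in $n$, the number of hyperedges and the number of copies.

*Proof.* Draw $O(\tau^{-1}\log(L/\tau\eta))$ samples from each $p^{V_j}$. With probability $1-\eta/2$, all heavy forms on all the $V_j$ appear.

Put $K_j=V_1+\dots+V_j$. A heavy form on $K_j$ is determined by its restrictions to $K_{j-1}$ and $V_j$, and both restrictions are heavy. So we combine every compatible pair from the list for $K_{j-1}$ and the samples on $V_j$. We then apply Lemma 2 with failure probability $\eta/2L$. The step $j=L$ gives the estimate. ∎

To find such subspaces, color the vertices with $\chi$ colors so that no hyperedge of size at least three repeats a color, as is done for verification in [3]. The coordinates of any two color classes span an admissible subspace. Hence $L=\lceil\chi/2\rceil\le\lceil n/2\rceil$ suffices. If each vertex lies in at most $\Delta$ hyperedges, greedy coloring gives $\chi\le(k-1)\Delta+1$, and the number of copies is independent of $n$.

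## IV. Decoding for third-order states

**Theorem 2.** Let $k\le3$. Each of the following is achieved by a stabilizer protocol with probability $1-\eta$, in time polynomial in $n$ and the number of copies.

(a) For every $\rho$, single-copy measurements give a $\tau$-estimate from $O(\tau^{-1}\sqrt n+\tau^{-2}\log^3(n/\tau\eta))$ copies.

(b) Given the promise $p_0\ge F>0$, two-copy measurements give a $\tau$-estimate from $O\big((F^{-1}\tau^{-1}+\tau^{-2})\log(1/F\tau\eta)\big)$ copies.

(c) Given the promise $p_0\ge(1+\lambda)/2$ with $\lambda>0$, two-copy measurements give $l_2$ error $\epsilon$ from $O(\lambda^{-2}\epsilon^{-2}\log(1/\eta))$ copies. With $O(s)$ times as many copies, they give $l_1$ error $\epsilon+\min_{|A|=s}p(A^c)$.

For constant $\eta$, the logarithm in (a) can be replaced by $\log(1/\tau)$. Indeed, if $n\le\tau^{-4}$ the two are comparable, and otherwise the first term dominates.

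The idea behind (a) is to measure along random admissible subspaces that share a small subspace $W$. The outcome on $W$ tells us which copies carry the same error, apart from a few undetermined bits. Copies with the same outcome on $W$ can then pool their linear equations. Greedy constructions of subspaces on which a polynomial simplifies appear in [15], and hashing is a familiar tool for sparse noise [16].

*Proof of (a).* Let $D_uf(x)=f(x+u)+f(x)$ and $T(u,v,x)=D_uD_vD_xf$. The form $T$ is symmetric and trilinear, and it vanishes when two arguments coincide. A subspace on which $T$ vanishes is admissible.

A *greedy step* extends a list of $j$ vectors by a uniform element of
$$U=\{x:\ T(u,v,x)=0\text{ for all }u,v\text{ in the list}\}.$$
The codimension of $U$ is at most $j^2/2$. Starting from the empty list, the spaces $U$ decrease, and the span of the list remains admissible and contained in $U$.

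Take $N=\lceil C\tau^{-1}(\sqrt n+\log(1/\tau\eta))\rceil$ for a large constant $C$, and put $w=\lceil\log(10N^2/\eta)\rceil$. Perform $w$ greedy steps. Let $W$ be the resulting span and $H$ the resulting space $U$.

For each copy $i\le N$, continue from this same list with $\lceil\sqrt n\rceil$ fresh steps. This gives an admissible $V_i$ with $W\subseteq V_i\subseteq H$. Measure along $V_i$. By Lemma 1, we may model the outcomes as $a_i|_{V_i}$, where the $a_i\sim p$ are independent of each other and of all greedy steps. Group the copies according to $a_i|_W$.

*Members of a group agree on $H$.* Fix $c$. If $c|_H\ne0$, then $c$ was nonzero on $U$ before each of the first $w$ steps. In that situation a step produces a vector orthogonal to $c$ with probability 1/2. Hence $\Pr[c|_W=0,\ c|_H\neq0]\le2^{-w}$. Apply this to all $c=a_i+a_{i'}$. Except with probability $N^2 2^{-w}$, the outcomes in each group are restrictions of one form on $H$. They determine that form on the sum $S$ of the group's subspaces.

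*Large groups determine almost all bits.* Condition on the $a_i$ and the first $w$ steps, which fixes the groups. Add the subspaces of a group one at a time. Suppose the current sum has codimension $r\ge8w^2$, so that $r\ge32$.

During the first $\lfloor\sqrt r/2\rfloor$ fresh steps of the next copy, $U$ has codimension at most $(w+\sqrt r/2)^2/2\le0.37r$. The current sum, enlarged by the fresh vectors already drawn, has codimension at least $0.9r$. Each new vector therefore lies in it with probability at most $2^{-r/2}$.

Except with probability $\sqrt r\,2^{-r/2}\le2^{-w}$, this copy lowers $r$ by at least $\sqrt r/4$, and so lowers $\sqrt r$ by at least 1/8. Thus, except with probability $N2^{-w}$, every group with at least $8\sqrt n$ members has $\operatorname{codim}S<8w^2$. By the Chernoff bound, every heavy $a$ occurs at least $8\sqrt n$ times, except with probability $\eta/10$.

*The remaining bits.* Let $K$ be spanned by $8w^2+w$ fresh uniform vectors. A union bound over the nonzero forms vanishing on $S$ gives $\Pr[K+S\ne\mathbb Z_2^n]\le2^{-w}$ for each large group. Run the procedure of Theorem 1 on the lines spanning $K$, with failure probability $\eta/10$. It lists the heavy forms on $K$ using $O(w^2\tau^{-2}\log(w/\tau\eta))$ copies.

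A large group and a listed form together determine at most one $a$. We obtain at most $2N/\tau$ candidates, and they include every heavy $a$. Lemma 2 with failure probability $\eta/10$ completes the estimate. The failure probabilities sum to less than $\eta$, and $w=O(\log(n/\tau\eta))$. ∎

For the other parts we use Theorem 1 of [5]: when $k\le3$, a stabilizer protocol on two copies samples $\mu_u=\sum_ap_ap_{a+u}$. Note that $\mu_a\ge p_0p_a$.

*Proof of (b).* Every heavy $a$ has $\mu_a\ge F\tau$. With probability $1-\eta/2$, all of them appear among $O(F^{-1}\tau^{-1}\log(1/\tau\eta))$ samples from $\mu$. Apply Lemma 2 to this list. ∎

*Proof of (c).* We apply the square-root decoder of [5–7] after hashing to a domain of polynomial size. Draw $N$ samples from $\mu$, and let $\mathcal L$ be the set of observed strings. Choose a uniform linear map $h:\mathbb Z_2^n\to\mathbb Z_2^d$ with $d=\lceil2\log N\rceil+5$. It is injective on $\mathcal L$ with probability at least 63/64.

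Let $q$ be the image of $p$ under $h$, and write $\hat q_b=\sum_u(-1)^{b\cdot u}q_u$. The hashed samples have distribution $\nu=q*q$. Hence $\hat\nu=\hat q^{\,2}$, and $\hat q_b\ge2p_0-1\ge\lambda$. From their empirical distribution $\nu'$, define $q'$ by $\hat q'_b=\sqrt{\max\{\hat\nu'_b,0\}}$. Then $|\hat q'_b-\hat q_b|\le|\hat\nu'_b-\hat\nu_b|/\lambda$. Parseval's identity gives $\mathbb E\|q'-q\|_2^2\le1/(\lambda^2N)$.

Set $p'_a=q'_{h(a)}$ on $\mathcal L$ and zero elsewhere. When $h$ is injective on $\mathcal L$,
$$\|p'-p\|_2\le\|q'-q\|_2+\sum_{a\in\mathcal L}(q_{h(a)}-p_a)+\Big(\sum_{a\notin\mathcal L}p_a^2\Big)^{1/2}.$$
The middle term is nonnegative and has mean at most $N2^{-d}\le1/N$. The last sum has mean at most $\sum_ap_a^2e^{-Np_a/2}\le1/N$. By Markov's inequality, the error is $O(1/\lambda\sqrt N)$ with probability at least 3/4. Repeat $O(\log(1/\eta))$ times, and select an estimate that is within twice this error of a majority of the estimates.

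For the $l_1$ statement, suppose the $l_2$ error is $e$. Keep only the set $B$ of the $s$ largest entries of $p'$. For $|A|=s$ we have $p(A)-p(B)\le2\sqrt s\,e$. The $l_1$ error is therefore at most $p(A^c)+3\sqrt s\,e$. ∎

For graph states, (c) attains the copy bounds of [7] with a polynomial-time decoder. In that case the two-copy circuit is a qubitwise Bell measurement, and the bit in Lemma 2 is the value of a Pauli operator. So (b) also works with local measurements, in the regime $p_0\le1/2$ left open in [7].

## V. Complexity of single-copy protocols

Random hypergraph states are known to have nearly maximal magic as measured by stabilizer Rényi entropy [17]. Against adaptive measurements we need a bound on the overlap with every stabilizer state. This quantity is related to second-order nonlinearity [18].

**Proposition 1.** There is an absolute constant $C$ such that, for every $n$, some third-order state satisfies
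$$|\langle\phi|\psi_a\rangle|^2\le2^{-n}R_n,\qquad R_n=2^{C\sqrt n},$$
for all $a$ and all stabilizer states $\phi$.

The proof is in Appendices A and B. The order $\sqrt n$ is optimal. Greedy steps can supply a linearly independent vector as long as $j(j+1)/2<n$, so every cubic has an admissible subspace of dimension at least $\sqrt n$. Restricting $|\psi\rangle$ to it gives a stabilizer state with squared overlap at least $2^{-n+\sqrt n}$.

**Theorem 3 (Single-copy lower bound).** Fix $0<\delta\le1/2$, and let $2^{-n/4}\le\epsilon\le\delta/100$. There is a third-order target with the following property. Any single-copy stabilizer protocol that achieves $l_2$ error $\epsilon$ with probability 2/3, for all dephasing noise of infidelity at most $\delta$, uses
$$N=\Omega_\delta\Big(\sqrt n\,\epsilon^{-2}+\epsilon^{-4}\,2^{-O(\sqrt{\log(1/\epsilon)})}\Big)$$
copies.

Together with Theorem 2(a), this determines the worst-case single-copy complexity up to a factor $2^{O(\sqrt{\log(1/\epsilon)})}$. For $n^{-1/5}\le\epsilon\le\delta/100$ it is $\Theta(\sqrt n/\epsilon^2)$.

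*Proof.* We prove each term for its own target and use the target with the larger bound. The arguments are the standard packing and Assouad methods. Both bound an average over a prior, so we may fix the protocol's randomness and use (S1).

*First term.* Use the target of Proposition 1 and put $s=\lfloor\delta^2/5\epsilon^2\rfloor$. Identify strings of $\lfloor n/2\rfloor$ bits with the elements of a field, and choose distinct nonzero elements $\xi_1,\dots,\xi_s$. For each polynomial $g$ of degree less than $s/2$ over this field, let $p^g$ have mass $1-\delta$ at zero and mass $\delta/s$ at each $(\xi_j,g(\xi_j))$. Pad with a zero bit if $n$ is odd.

There are at least $2^{\lfloor n/2\rfloor s/2}$ such distributions. Two of the polynomials agree at fewer than $s/2$ points, so the distributions are at mutual distance at least $\delta/\sqrt s>2\epsilon$.

There are $2^{nN}$ sequences of basis outcomes. Under each hypothesis, each sequence has probability at most $(2^{-n}R_n)^N$. Its output is accurate for at most one hypothesis. The average success probability is therefore at most $R_n^N2^{-\lfloor n/2\rfloor s/2}$, which forces $N=\Omega(s\sqrt n)$.

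*Second term.* Let $K=2^m$ be the largest power of two not exceeding $(\delta/20\epsilon)^2$. Use the $m$-qubit target of Proposition 1, padded with noiseless $|+\rangle$ qubits. These count as stabilizer ancillas. Write labels as $(b,j)\in\mathbb Z_2\times\mathbb Z_2^{m-1}$. For $z\in\{\pm1\}^{K/2}$, put
$$p^z_{(b,j)}=(1-\delta)\mathbf 1_{(b,j)=0}+\frac\delta K\Big(1+\frac{(-1)^bz_j}{2}\Big).$$

For any stabilizer basis, the matrix $o_{\phi a}=|\langle\phi|\psi_a\rangle|^2$ is doubly stochastic with entries at most $R_m/K$. Each outcome has probability at least $\delta/2K$. Flipping $z_j$ changes that probability by $\pm(\delta/K)(o_{\phi,(0,j)}-o_{\phi,(1,j)})$. Bounding relative entropy (in nats) by $\chi^2$ divergence, the sum over $j$ of the one-copy relative entropies is at most
$$\frac{2\delta}{K}\sum_{\phi,a}o_{\phi a}^2\le\frac{R_m}{K}.$$
By the chain rule, the relative entropy of the whole transcript under a flip of $z_j$, averaged over $j$, is at most $2NR_m/K^2$.

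Suppose $N\le K^2/100R_m$. Pinsker's inequality bounds the average total variation distance by 1/10. For uniform $z$, any estimator then gets an expected fraction at least 0.45 of the signs wrong.

On the other hand, subtract the known mass at zero from $p'$, and estimate $z_j$ by the sign of $p'_{(0,j)}-p'_{(1,j)}$. Each wrong sign contributes at least $\delta^2/2K^2$ to the squared error. An $\epsilon$-accurate estimate therefore gets at most a fraction $4K\epsilon^2/\delta^2\le0.01$ wrong. The expected fraction is at most $1/3+0.01$, a contradiction. Thus $N>K^2/100R_m$. ∎

## VI. Complexity beyond third order

At third order, a second copy removes the dependence on $n$. We now show that no joint stabilizer measurement can do so at higher orders. For $k\ge4$, define
$$\gamma_k=\max_{\substack{d\ge1,\ j\ge2\\ d+j=k-1}}\min\Big\{\frac d{d+1},\frac{j-1}{j+3}\Big\}.$$
Then $\gamma_4=1/5$, $\gamma_5=1/3$ and $\gamma_k=1-O(1/k)$.

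**Theorem 4 (Joint lower bound).** Fix $k\ge4$ and $0<\delta\le1/2$. For all large $n$ there is an order-$k$ target with the following property. Any stabilizer protocol that identifies $a\ne0$ with probability 2/3 from copies of
$$\rho_a=(1-\delta)\psi_0+\delta\psi_a$$
needs $\Omega_k(n^{\gamma_k})$ copies. This holds even if the protocol measures all copies jointly and receives an arbitrary $a$-independent state of at most $n/2$ extra qubits.

An estimate of $p$ with $l_1$, $l_2$ or $l_\infty$ error below $\delta/2$ identifies $a$, so the bound applies to noise learning in each of these norms. The extra qubits may be used to inject $T$ gates.

The plan is to bound the overlap of $|\psi\rangle^{\otimes t}$ with every stabilizer state. Algebraic dependencies among the $t$ computational-basis strings can make this overlap large, so we first discard strings with such dependencies.

For $S\subseteq\mathbb Z_2^r$, let $\mathrm{cl}_j(S)$ be the set of common zeros of all polynomials of degree at most $j$ that vanish on $S$. We use the following known result [19,20]. On any set of $2^u$ points of a binary cube, the polynomials of degree at most $j$ span a space of dimension at least $\sum_{l\le j}\binom ul$. On $\mathrm{cl}_j(S)$ this dimension is at most $|S|$. Since $\binom uj\ge(u/j)^j$ for $u\ge j$, we get, for $w\ge1$,
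$$|S|\le w\quad\Longrightarrow\quad|\mathrm{cl}_j(S)|\le B_j(w):=2^{jw^{1/j}+1}. \tag{2}$$

Fix $d,j$ with $d+j+1=k$. Put $r_0=\lceil\log(64tB_d(t))\rceil$, and assume $r_0<n$. A *block* is a tuple $X=(x_1,\dots,x_t)$ of $n$-bit strings. We call it *separated* if, for each $\alpha$, some polynomial of degree at most $d$ in the first $r_0$ coordinates equals 1 at $x_\alpha$ and 0 at every $x_\beta$ with $\beta\ne\alpha$. By (2), a uniform block fails to be separated with probability at most $tB_d(t)2^{-r_0}\le1/64$.

**Proposition 2.** Let $c$ be a complex function supported on separated blocks, with $\sum_X|c(X)|^2\le1$. Let $f$ be uniform among polynomials of degree at most $k$, and put $Y=\sum_Xc(X)(-1)^{\sum_\alpha f(x_\alpha)}$. For every even $q\ge2$,
$$\mathbb E|Y|^q\le(n\sqrt\Lambda)^{qt},\qquad\Lambda=\max\{2^{r_0},\,2B_j(qt)\}.$$

*Proof.* Call a sequence of separated blocks $X_1,\dots,X_q$ *balanced* if every polynomial of degree at most $k$ sums to zero modulo two over its $qt$ points $x_{i\alpha}$. Expanding the moment gives
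$$\mathbb E|Y|^q\le\sum_{\text{balanced}}\ \prod_i|c(X_i)|. \tag{3}$$

For each point, let $\theta_{i\alpha}$ be the least $r\in[r_0,n]$ for which some polynomial of degree at most $j$ in the first $r$ coordinates vanishes on all earlier blocks and equals 1 at $x_{i\alpha}$. If there is no such $r$, put $\theta_{i\alpha}=n$. There are at most $n^{qt}$ patterns $\theta$. Fix one. Split each block as $X_i=(P_i,U_i)$, where $P_i$ consists of the first $\theta_{i\alpha}$ bits of each of its points.

We claim two things about balanced sequences with this pattern.

*(i) Given the earlier blocks, $P_i$ has at most $\Lambda^t$ possible values.* If $\theta_{i\alpha}=r_0$, the prefix has at most $2^{r_0}$ values. Otherwise its first $\theta_{i\alpha}-1$ bits lie in the degree-$j$ closure of the earlier points, truncated to that length. By (2), it then has at most $2B_j(qt)$ values.

*(ii) The prefixes $P_1,\dots,P_q$ determine the whole sequence.* Suppose two distinct sequences have the same prefixes. Let $r$ be the first coordinate in which they differ anywhere. Let $i$ be the last block in which they differ in coordinate $r$, say at the point $\alpha$.

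Then $r>\theta_{i\alpha}$, so the polynomial $g$ in the definition of $\theta_{i\alpha}$ exists for the first sequence. Let $h$ be a polynomial that separates $x_{i\alpha}$ within its block. Both depend only on coordinates before $r$, so they take the same values on the two sequences.

Multiply $gh$ by the $r$th coordinate. The product has degree at most $j+d+1=k$. It vanishes on the earlier blocks and on the other points of block $i$. Its values on later blocks agree between the two sequences, and its value at the point $(i,\alpha)$ differs. Its two sums therefore differ, which contradicts balance.

Now write $|c(X_i)|^2=\pi_i(P_i)\,\pi_i(U_i|P_i)$, where $\pi_i(P)=\sum_U|c(P,U)|^2$, and omit terms with $c(X_i)=0$. By Cauchy–Schwarz, the contribution of $\theta$ to (3) is at most
$$\Big(\sum\prod_i\pi_i(P_i)\Big)^{1/2}\Big(\sum\prod_i\pi_i(U_i|P_i)\Big)^{1/2}.$$
Both sums run over balanced sequences with pattern $\theta$. The first is at most 1 by (ii). The second is at most $\Lambda^{qt}$ by (i), on summing over the blocks from last to first. Summing over $\theta$ proves the claim. ∎

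*Proof of Theorem 4.* Choose $d,j$ attaining $\gamma_k$. Put $t=\lfloor c_kn^{\gamma_k}\rfloor$ for a small constant $c_k$, and let $\bar n=nt$. For large $n$ we have $r_0<n$. Let $\Pi$ be the diagonal projector onto separated blocks.

For a stabilizer state $\phi$ on $\bar n$ qubits, $2^{\bar n/2}\langle\phi|\Pi|\psi\rangle^{\otimes t}$ is a variable $Y$ as in Proposition 2. By Markov's inequality, its modulus exceeds $2^{4\bar n^2/q}(n\sqrt\Lambda)^t$ with probability at most $2^{-4\bar n^2}$. By (S2) and a union bound, some $f$ satisfies
$$|\langle\phi|\Pi|\psi\rangle^{\otimes t}|^2\le2^{D-\bar n}\quad\text{for all }\phi,\qquad D=8\bar n^2/q+t\log(n^2\Lambda). \tag{4}$$
Taking $q=2\lceil\bar n^{2j/(j+1)}/t\rceil$ gives
$$D=O_k\big(t^{1+1/d}+t\,(nt)^{2/(j+1)}\big).$$
By the definition of $\gamma_k$, we have $D\le n/4$ when $c_k$ is small enough.

The state $\rho_a^{\otimes t}$ is a mixture of vectors $Z^b|\psi\rangle^{\otimes t}$. The operators $Z^b$ commute with $\Pi$ and permute the stabilizer states. So $\sigma_a=\Pi\rho_a^{\otimes t}\Pi$ obeys $\langle\phi|\sigma_a|\phi\rangle\le2^{D-\bar n}$. Moreover, $\Pi$ moves each of these vectors by at most 1/8 in norm. Hence $\|\rho_a^{\otimes t}-\sigma_a\|_1\le1/4$.

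Let $\omega$ be the extra state, on $e\le n/2$ qubits. We have $\omega\le I$, and a marginal of a stabilizer state is a mixture of stabilizer states. Every stabilizer state $\Phi$ on $\bar n+e$ qubits therefore satisfies $\langle\Phi|\sigma_a\otimes\omega|\Phi\rangle\le2^{D-\bar n}$.

By (S1), the protocol has $2^{\bar n+e}$ such outcomes, each leading to one guess. For uniform $a\ne0$, its success probability is at most
$$\frac14+\frac{2^{D+e}}{2^n-1}\le\frac14+\frac{2^{3n/4}}{2^n-1}<\frac23 .$$
Thus $t$ copies do not suffice. ∎

## VII. Discussion

Clifford measurements learn the tailored noise of every hypergraph state efficiently, with no assumption on the noise. Theorems 2 and 4 also locate a threshold. At constant fidelity and sufficiently small constant error, an $n$-independent number of copies suffices for all order-$k$ targets if and only if $k\le3$.

These results explain two features of the protocol of [5]. Its $n$-independent cost requires a joint measurement at third order when only Clifford gates are used. At higher orders it requires non-Clifford resources.

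Several questions remain open. At constant accuracy and $k\ge4$, the worst-case cost lies between $n^{\gamma_k}$ and $n\log n$, and these exponents meet only as $k\to\infty$. We do not know whether joint protocols at third order can dispense with a fidelity promise while keeping their cost independent of $n$. We also do not know whether they can reach $O(\epsilon^{-2})$ at every constant fidelity. Finally, our hard targets are random dense hypergraphs, and we have not optimized the constants in the lower bounds.

## Appendix A: Correlation with a random quadratic

For a cubic $g$ on $\mathbb Z_2^m$ with trilinear form $T$, put $\beta(g)=\mathbb E_{u,v,x}(-1)^{T(u,v,x)}$. The Gowers norm of $(-1)^g$ is $\|(-1)^g\|_{U^3}=\beta(g)^{1/8}$. It is multiplicative under tensor products and unchanged by adding linear terms to $g$. Three applications of Cauchy–Schwarz give the standard inequality [21]
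$$\big|\mathbb E\,G(y_1+y_2+y_3)\,b_1(y_2,y_3)\,b_2(y_1,y_3)\,b_3(y_1,y_2)\big|\le\|G\|_{U^3} \tag{A1}$$
for independent uniform $y_l$ and functions with $|b_l|\le1$.

**Lemma 3.** Let $m\ge400$ and $\beta(g)\le2^{-m/5}$. Let $Q$ be uniform among polynomials of degree at most two, and put $Y=2^{-m/2}\sum_x(-1)^{g(x)+Q(x)}$. For even $w$ with $2\le w\le m/200$,
$$\mathbb E\,Y^w\le m^{w/2}.$$

*Proof.* We expand the moment over self-orthogonal codes, as in the theory of stabilizer moments [22]. We then show that the codes with large contributions are few.

*Expansion.* Write $x_1,\dots,x_w$ as the columns of an $m\times w$ matrix $X$. The mean of $(-1)^{\sum_iQ(x_i)}$ is 1 if the row space of $X$ is self-orthogonal, and 0 otherwise. Put
$$S(L)=2^{-mw/2}\sum_{X\text{ with rows in }L}(-1)^{\sum_ig(x_i)}.$$
Möbius inversion on the subspace lattice gives $\mathbb EY^w=\sum_L\kappa(L)S(L)$, summed over self-orthogonal $L\subseteq\mathbb Z_2^w$. Here $\kappa(L)$ is the sum of $(-1)^i2^{i(i-1)/2}$ over self-orthogonal $K\supseteq L$, with $i=\dim K/L$.

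Suppose $\dim L=w/2-j$. Then $i\le j$, and $K/L$ lies in the $2j$-dimensional space $L^\perp/L$. Hence
$$|\kappa(L)|\le(j+1)2^{2j^2+j(j-1)/2}\le2^{3j^2}\le2^{3jw/2},\qquad|S(L)|\le2^{-mj}. \tag{A2}$$

*Counting self-dual codes.* For each self-dual code $M$, fix an information set $I$ with complement $J$, and a generator matrix $(\mathrm{Id}\mid O)$. Let $e(M)$ be the largest $e$ for which there are $C\subseteq J$ and disjoint $D,D'\subseteq I$, all of size $e$, such that $O_{DC}$ and $O_{D'C}$ are invertible.

Take such maximal sets. For a column $c\in J\setminus C$, form the residual $O_{Ic}-O_{IC}O_{DC}^{-1}O_{Dc}$ and the analogous residual for $D'$. At least one of the two has at most one nonzero entry outside $D\cup D'$. Otherwise we could pick distinct rows outside $D\cup D'$ where the respective residuals are nonzero. Adding them to $D$ and $D'$, and $c$ to $C$, would increase $e$.

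We can therefore specify $M$ by three pieces of data:

- the sets $I,C,D,D'$, in at most $5^w$ ways;
- the entries of $O$ in the rows $D\cup D'$ and the columns $C$, which take at most $3ew/2$ bits;
- one of at most $w+2$ sparse residuals for each remaining column.

Thus
$$\#\{M:e(M)=e\}\le5^w(w+2)^{w/2}\,2^{3ew/2}. \tag{A3}$$

*Cancellation.* Let $\alpha_i$, for $i\in I$, be the generator rows. Define three subcodes of $M$.

- $M_1$ is spanned by the $\alpha_i$ with $i\in D$. It vanishes on $I\setminus D$.
- $M_2$ is spanned, for $c\in C$, by the word equal to $O_{Ic}$ on $I$ and to the $c$th unit vector on $J$. These words lie in $M^\perp=M$. The subcode vanishes on $J\setminus C$.
- $M_3$ consists of the combinations of the $\alpha_i$ with $i\in D\cup D'$ that vanish on $C$.

Each subcode restricts bijectively onto $\mathbb Z_2^D$. For $M_2$ this uses the invertibility of $O_{DC}$, and for $M_3$ that of $O_{D'C}$.

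The quantity $S(M)$ is an average over $X$ with rows in $M$. Write $X=X_0+X_1+X_2+X_3$, with independent uniform rows in $M,M_1,M_2,M_3$ respectively. Fix $X_0$, and let $y_l$ denote the columns of $X_l$ in $D$. These are uniform and determine $X_l$.

The columns in $D$ contribute a translate of $((-1)^g)^{\otimes e}$ evaluated at $y_1+y_2+y_3$. Every other column is independent of at least one $y_l$. By (A1), $|S(M)|\le2^{-me(M)/40}$. The same bound holds if a different linear phase is attached to each column.

*Summation.* Since $w$ is even, each self-orthogonal $L$ lies in a self-dual code $M$. The indicator that the rows of $X$ lie in $L$ is an average of linear phases. Therefore $|S(L)|\le2^{-me(M)/40}$ as well. Taking the geometric mean with (A2) gives $|S(L)|\le2^{-mj/2-me(M)/80}$.

Each $M$ has at most $2^{jw/2}$ subcodes of codimension $j$. With (A2) and (A3), this gives
$$\mathbb EY^w\le5^w(w+2)^{w/2}\sum_{e\ge0}2^{e(3w/2-m/80)}\sum_{j\ge0}2^{j(2w-m/2)} .$$
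Each series is at most 4/3, and $w+2\le m/100$. The result follows. ∎

## Appendix B: Proof of Proposition 1

Let $f$ be uniform among polynomials of degree at most three, and let $T$ be its trilinear form. For a subspace $V$, put $\beta(V)=\mathbb E_{u,v,x\in V}(-1)^{T(u,v,x)}$.

**Lemma 4.** With probability at least 3/4, every subspace $V$ of dimension $m\ge400\sqrt n$ has $\beta(V)\le2^{-m/5}$.

*Proof.* We have $\beta(V)=\mathbb E_{h\in V}2^{-\operatorname{rank}T_h}$, where $T_h=T(h,\cdot,\cdot)$ is restricted to $V$. Call $h$ *exceptional* if this rank is at most $m/4$.

Suppose $V$ contains $r=\lceil m/4\rceil$ independent exceptional vectors. Complete them to a basis of $V$ with $m'=m-r$ further vectors. For a fixed basis, the $r$ forms $T_h$ restricted to these further vectors are independent uniform alternating matrices.

An alternating matrix of rank at most $m/4$ is a sum of $\lfloor m/8\rfloor$ matrices $uv^{\mathsf T}+vu^{\mathsf T}$. There are thus at most $2^{m'm/4}$ of them. The probability for a fixed basis is at most
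$$2^{-rm'(m'-1-m/2)/2}\le2^{-m^3/50}.$$
There are at most $2^{nm}\le2^{m^3/100}$ bases. The sum over $m$ of the resulting probabilities is less than 1/4.

Outside this event, each $V$ has at most $2^{m/4}$ exceptional vectors. Then $\beta(V)\le2^{-3m/4}+2^{-m/4}\le2^{-m/5}$. ∎

Put $t=2\lceil100\sqrt n\rceil$, and define
$$S_*=\max_{A,Q}\ |A|^{-1/2}\Big|\sum_{x\in A}(-1)^{f(x)+Q(x)}\Big|,$$
where $A$ ranges over affine subspaces and $\deg Q\le2$. We show that $S_*\le2^{2t}$ for some $f$.

Suppose $S_*>2^{2t}$. A maximizing $A$ then has dimension $M>4t$. Parametrize it affinely by $(x,y)\in\mathbb Z_2^m\times\mathbb Z_2^t$, where $m=M-t\ge\max\{3M/4,\,600\sqrt n\}$. Put
$$Y_y=2^{-m/2}\sum_x(-1)^{(f+Q)(x,y)} .$$
Maximality gives $|Y_y|\le S_*$, while $\sum_y|Y_y|\ge2^{t/2}S_*$. Hence at least $2^{t/2-1}$ values of $y$ have $|Y_y|\ge2^{-t/2-1}S_*\ge2^t$. Among them are $t/2$ affinely independent points.

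Now fix a parametrization, a quadratic $Q$, and $t/2$ affinely independent points, all independently of $f$. In these coordinates,
$$f+Q=g(x)+\sum_{|I|\le2}c_I(y)\prod_{i\in I}x_i ,$$
where $g$ collects the monomials of degree three in $x$. The $c_I$ are uniform polynomials of degree at most $3-|I|\ge1$, independent of each other and of $g$. Their values at affinely independent points are independent uniform bits. Conditioned on $g$, the chosen $Y_y$ are therefore independent copies of the variable in Lemma 3.

Take $w=2\lfloor m/400\rfloor\ge M/600$. By Lemma 3 and Markov's inequality, the probability that $\beta(g)\le2^{-m/5}$ and all the chosen $|Y_y|$ are at least $2^t$ is at most
$$(\sqrt m\,2^{-t})^{wt/2}\le2^{-wt^2/4}\le2^{-16nM}.$$
The parametrization, the quadratic on $A$ and the points can be chosen in at most $2^{n(M+1)+M^2+t^2/2}\le2^{4nM}$ ways. The union bound over these choices and over $M$ is less than 1/4. On the event of Lemma 4, the condition on $\beta(g)$ always holds. So $S_*\le2^{2t}$ with probability at least 1/2.

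Finally, $i^{\ell}=\frac{1+i}2+\frac{1-i}2(-1)^\ell$ for $\ell\in\{0,1\}$, and $a\cdot x$ can be absorbed into $Q$. By (S2),
$$|\langle\phi|\psi_a\rangle|^2\le2^{1-n}S_*^2\le2^{-n+4t+1}$$
for all stabilizer states $\phi$ and all $a$. Since $t=O(\sqrt n)$, Proposition 1 follows. ∎
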